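\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
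\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A magnetic Airy operator in the half-plane]{A magnetic Airy operator in the half-plane:\\ Weyl law, resolvent norm and completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet realisation of $A=-\partial_x^2-(\partial_y-ix^2/2)^2+icy$, $c>0$, in the half-plane $y>0$, a non-separable operator from the theory of superconductivity. We find the exact exponential growth rate of $\|(A-\la)^{-1}\|$ throughout the first quadrant, outside a set of density zero. We prove that $A$ has $(\pi/(48c)+o(1))r^3$ eigenvalues of modulus at most $r$ and that they concentrate along the ray $\arg\la=\pi/6$. Finally, we show that the root vectors of $A$ are complete, although the Keldysh--Lidskii angle condition fails.
\end{abstract}

\maketitle

\section{Introduction}

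The magnetic Airy operator in the half-plane $\Omega:=\R\times\R_+$,
\begin{equation}\label{eq:A}
A=-\partial_x^2-\big(\partial_y-\tfrac i2x^2\big)^2+icy,\qquad c>0,
\end{equation}
with the Dirichlet condition at $y=0$, arises when the time-dependent Ginzburg--Landau system is linearised at the normal state. It describes a superconductor fed by a current perpendicular to its boundary: $cy$ is the electric potential and $x$ is the induced magnetic field. The operator was studied by Almog, Helffer and Pan, and the published results include the following:
\begin{enumerate}[\upshape (i), wide]
\item the same expression in the whole plane has empty spectrum \cite{AHP1};
\item the resolvent of $A$ is in the Schatten classes $\cS_p$, $p>3$, and the numerical range of $A$ lies in the closed first quadrant $Q$ \cite{AH};
\item $A$ has an eigenvalue if $c$ is sufficiently large \cite{AHP2} or sufficiently small \cite{AHP3}.
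\end{enumerate}
For general $c$, already the existence of an eigenvalue was posed as a problem in \cite{AH} and \cite[Problem~1.2]{AIM}.

In the whole plane, the Fourier transform in $y$ turns \eqref{eq:A} into
\begin{equation}\label{eq:genAiry}
-c\,\partial_\eta+W(\eta),\qquad W(\eta)=-\partial_x^2+\big(\eta-\tfrac12x^2\big)^2 .
\end{equation}
For scalar $W$, these are the generalised Airy operators of Arnal and Siegl \cite{AS}. They showed, for even and sufficiently regular $W$, that the resolvent norm is asymptotic to an explicit factor times
\begin{equation}\label{eq:AS}
\exp\Big(\frac1c\int_\R(\Re\la-W(\eta))_+\dd\eta\Big).
\end{equation}
Together with \cite{AS2}, this describes the pseudospectra of one-dimensional Schr\"odinger operators near the edges of the numerical range. The proof of \eqref{eq:AS} rests on an explicit resolvent kernel. For \eqref{eq:A} no such kernel is available, since the operators $W(\eta)$ do not commute and the boundary couples different values of $\eta$. Our aim is to determine, for every $c>0$, the asymptotic spectrum and pseudospectra of \eqref{eq:A} in the whole of $Q$, and to decide whether its root vectors are complete.

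The first result, Theorem~\ref{thm:weyl}, is a Weyl law. Counting algebraic multiplicities,
\begin{equation}\label{eq:weyl.intro}
\#\{j:|\la_j|\le r\}=\frac{\pi}{48c}\,r^3\,(1+o(1)),\qquad r\to+\infty,
\end{equation}
and $\arg\la_j\to\pi/6$ along a set of indices of density one. In particular the spectrum is never empty.

The second result, Theorem~\ref{thm:res}, gives the growth rate of the resolvent. As $\la\to\infty$ in $Q$ outside a set of zero area density,
\begin{equation}\label{eq:res.intro}
\log\|(A-\la)^{-1}\|=o(|\la|^3)+
\begin{cases}
\dfrac{(\Re\la)^3}{6c}, & \dfrac\pi6\le\arg\la\le\dfrac\pi2,\\[3mm]
\dfrac{\Re\la\,(\Im\la)^2}{2c}, & 0\le\arg\la\le\dfrac\pi6 .
\end{cases}
\end{equation}
The lowest eigenvalue of $W(\eta)$ behaves like $\sqrt{2\eta}$ at $+\infty$ and like $\eta^2$ at $-\infty$. Inserting it into \eqref{eq:AS} produces the first line of \eqref{eq:res.intro}. The second line is an effect of the boundary, and the eigenvalues concentrate where the two regimes meet.

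The third result, Theorem~\ref{thm:compl}, states that the root vectors of $A$ are complete in $L^2(\Omega)$. The Keldysh--Lidskii theorem, which is the tool used in \cite{AH}, would need a numerical range of opening less than $\pi/3$. Here the opening is $\pi/2$, and by \eqref{eq:res.intro} the resolvent is exponentially large in all of it.

Our arguments build on several known ideas. Analytic dilation \cite{AC} was applied to \eqref{eq:A} and to related operators in \cite{AHP2,AH}. Traces are computed from local Landau levels, as in Colin de Verdi\`ere's Weyl law for magnetic bottles \cite{CdV}, and eigenvalues were detected through Lidskii's theorem in \cite{PR}. Bounding a determinant from above, and improving the bound by a complex deformation, is in the spirit of \cite{Br,MS}. Our pseudomodes combine a magnetic WKB ansatz as in \cite{BR} with analytic estimates as in \cite{DSZ}. Completeness beyond the Keldysh--Lidskii angle was obtained in one dimension in \cite{SS,Tu}, by estimating the Weyl solution on an additional ray. For low-lying eigenvalues of semi-classical magnetic operators with complex potentials, see \cite{MRV}.

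The additional ingredient is to treat the generator $G$ of the dilations as an observable. At energy $r$, it equals $-x^2y/2$, which has a sign and is of size $r^3$, up to terms of size $r^{3/2}$. With $A_\al=e^{-\al G}Ae^{\al G}$, $0\le\al<\pi/3$, we proceed in three steps:
\begin{enumerate}[wide]
\item in Proposition~\ref{prop:det}, we bound the determinants of $A_\al$ in terms of its Landau levels, which approach one ray as $\al\to\pi/3$; this yields \eqref{eq:weyl.intro};
\item in Propositions~\ref{prop:upper} and~\ref{prop:lower}, we use that $G$ can take only a discrete set of values on pseudomodes to follow the resolvent norm from $\al$ near $\pi/3$ back to $\al=0$; this yields \eqref{eq:res.intro};
\item in Proposition~\ref{prop:virial}, we use the sign of $x^2y$ to show that, on a dense set of vectors, the return to $\al=0$ costs only $\exp(C|\la|^{3/2})$; this yields completeness.
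\end{enumerate}

Section~\ref{sec:prelim} sets up the operators $A_\al$ and their local models. The three theorems are stated and proved in Sections~\ref{sec:weyl}, \ref{sec:res} and~\ref{sec:compl}. Section~\ref{sec:remarks} describes the level curves of the resolvent and what remains open.

\section{Notation and preliminaries}\label{sec:prelim}

We fix $c>0$ and write $D_x=-i\partial_x$, $D_y=-i\partial_y$, $\Pi:=D_y-x^2/2$ and $\omega:=e^{i\pi/6}$. The closed sector $\theta_1\le\arg\la\le\theta_2$, vertex included, is $\Sigma[\theta_1,\theta_2]$; thus $Q=\Sigma[0,\pi/2]$. Singular values are denoted by $s_j(\cdot)$ and Schatten norms by $\|\cdot\|_p$. The symbol $B^\#$ stands for either $B$ or $B^*$. Eigenvalues are repeated according to algebraic multiplicity, and the resolvent norm is $+\infty$ on the spectrum. Constants in $\ls$, $\gs$, $\approx$ and $\BigO(\cdot)$ never depend on the large parameter $r\ge1$.

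\subsection{Basic properties of the dilated operators}

Let
\[
\fh[u]:=\|D_xu\|^2+\|\Pi u\|^2+\|y^{1/2}u\|^2
\]
and let $\mathcal V$ be the closure of $C_c^\infty(\Omega)$ in the norm $(\fh[u]+\|u\|^2)^{1/2}$. Since $[D_x,\Pi]=ix$, an integration by parts gives $\int x\tanh x\,|u|^2\le(2\|D_xu\|+\|u\|)\|\Pi u\|$. Hence
\begin{equation}\label{eq:form}
\int_\Omega(1+|x|+y)|u|^2\ls\fh[u]+\|u\|^2,\qquad u\in\mathcal V.
\end{equation}
For $-\pi/6<\Re\al<\pi/3$ we define, through its form on $\mathcal V$,
\begin{equation}\label{eq:Aal}
A_\al:=e^{-i\al}D_x^2+e^{2i\al}\Pi^2+ice^{-i\al}y .
\end{equation}
The three coefficients of $\bar\omega A_\al$ have positive real parts. Therefore $\bar\omega A_\al$ is a holomorphic family of type (B) of m-sectorial operators \cite[Sec.~VII.4]{Ka}. Locally uniformly in $\al$,
\begin{equation}\label{eq:coer}
\fh[u]\ls\Re\big(\bar\omega\langle A_\al u,u\rangle\big),\qquad u\in\Dom(A_\al),
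\end{equation}
and the same holds for $\omega A_\al^*$. The operator $A:=A_0$ is the Dirichlet realisation of \cite{AH}. We put
\[
z(\la):=(1+\bar\omega\la)^{-1},\qquad T_r:=z(A_\al/r),
\]
suppressing $\al$ in the notation. The $T_r$ are contractions. On $Q$ we have $|z|\le1$ and $|z(\la)|\approx(1+|\la|)^{-1}$.

The heat trace of $D_x^2+\Pi^2+|x|+|y|$ in $L^2(\R^2)$ at time $t$ is at most $(4\pi t)^{-1}\int e^{-t(|x|+|y|)}=1/(\pi t^3)$, see \cite{CSS}. By \eqref{eq:form} and the min-max principle, the eigenvalues $E_j$ of $\fh$ satisfy $E_j+1\gs j^{1/3}$. By \eqref{eq:coer}, $\|T_r^{-1}u\|\|u\|\gs\|u\|^2+\fh[u]/r$. Using min-max again, we obtain
\begin{equation}\label{eq:sing}
s_j(T_r)\ls\min\{1,rj^{-1/3}\},\qquad \|T_r\|_p^p\ls r^3\quad(p>3).
\end{equation}

We also need a separation estimate of the type found in \cite{AH}.

\begin{lemma}\label{lem:sep}
Uniformly in $\al\in[0,\pi/6]$ and $u\in\Dom(A_\al)$,
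\[
\|(|x|+y)u\|\ls\|A_\al u\|+\|u\|.
\]
\end{lemma}
\begin{proof}
Let $m:=\min\{1+|x|+y,n\}$, $n\in\N$. The gradients of $m$ and $m^{1/2}$ are bounded uniformly in $n$. Testing $\bar\omega A_\al u$ with $mu\in\mathcal V$ and taking real parts gives
\[
\fh[m^{1/2}u]\ls\int m\big(|D_xu|^2+|\Pi u|^2+y|u|^2\big)+\|u\|^2\ls\|A_\al u\|\|mu\|+\fh[u]+\|u\|^2 .
\]
Apply \eqref{eq:form} to $m^{1/2}u$, and use \eqref{eq:coer} and $\|u\|\le\|mu\|$. This gives $\|mu\|^2\ls(\|A_\al u\|+\|u\|)\|mu\|$. Now let $n\to\infty$.
\end{proof}

\subsection{Analytic dilation}

The unitary group $e^{i\sigma G}u(x,y):=e^{-\sigma/4}u(e^{\sigma/2}x,e^{-\sigma}y)$, $\sigma\in\R$, has the self-adjoint generator
\begin{equation}\label{eq:G}
G=\tfrac12xD_x-yD_y+\tfrac i4=-\tfrac12x^2y-y\Pi+\tfrac12xD_x+\tfrac i4 ,
\end{equation}
and $e^{i\sigma G}A_\al e^{-i\sigma G}=A_{\al-i\sigma}$. For $k\ge4$, the function $\al\mapsto\tr T_1^k$ is thus holomorphic and independent of $\Im\al$, so it is constant. By Lidskii's theorem, these traces determine the eigenvalues. Hence all $A_\al$ have the same eigenvalues $\la_j$, with the same multiplicities. The numerical ranges of $A_0$ and $A_{\pi/6}$ lie in $Q$ and in $\Sigma[-\pi/6,\pi/3]$ respectively, and $A$ is injective. Therefore
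\begin{equation}\label{eq:sector}
\sigma(A)\subset\Sigma[0,\pi/3]\setminus\{0\}.
\end{equation}

Let $R_\al(\la):=(A_\al-\la)^{-1}$ for $\la\notin\sigma(A)$. If $f,g$ have bounded spectral support with respect to $G$, then $\langle R_{\al+\tau}(\la)e^{-\tau G}f,e^{\bar\tau G}g\rangle$ is holomorphic in $\tau$ and constant for imaginary $\tau$, hence constant. Such vectors form a core for the self-adjoint operators $e^{\pm\tau G}$, $\tau\in\R$. Consequently, for real $\al$ and $\al+\tau$ in $(-\pi/6,\pi/3)$,
\begin{equation}\label{eq:inter}
R_{\al+\tau}(\la)e^{-\tau G}\subset e^{-\tau G}R_\al(\la),\qquad
R_{\al+\tau}(\la)^*e^{\tau G}\subset e^{\tau G}R_\al(\la)^* .
\end{equation}

\subsection{The local model}\label{ssec:model}

Let $0\le\al<\pi/3$, $X\ne0$ and $Y>0$. We introduce the operators
\begin{align*}
\mathbf L&:=e^{-i\al}D_x^2+e^{2i\al}(D_y-Xx)^2+ice^{-i\al}Y&&\text{in }L^2(\R^2),\\
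L&:=e^{-i\al}D_x^2+e^{2i\al}X^2x^2+ice^{-i\al}Y&&\text{in }L^2(\R),
\end{align*}
and $\sT=\sT(X,Y):=z(L)$. By cut-off and elliptic regularity, $C_c^\infty(\R^2)$ is a core for $\mathbf L^\#$. The operator $L$ is a rotated harmonic oscillator \cite[Sec.~14.5]{Da}. Its spectrum consists of the simple eigenvalues
\begin{equation}\label{eq:landau}
e^{i\al/2}(2k-1)|X|+ice^{-i\al}Y,\qquad k\in\N=\{1,2,\dots\}.
\end{equation}

The Fourier transform $y\mapsto\eta$, followed by a shift of $x$ by $\eta/X$, turns $\mathbf L$ into $L\otimes I$. Let $\mathbf K$ correspond in this way to $K\otimes I$, and let $\chi$ be the indicator of a unit square $I_1\times I_2$. Then
\[
\|\mathbf K\chi\|_2^2=\frac1{2\pi}\int_\R\|K\one_{I_1-\eta/X}\|_2^2\dd\eta=\frac{|X|}{2\pi}\|K\|_2^2 .
\]
By polarisation,
\begin{equation}\label{eq:dens}
\tr(\chi\mathbf K\chi)=\frac{|X|}{2\pi}\tr K,\qquad K\in\cS_1 .
\end{equation}

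We equip $\Omega$ with the measure $\dd\fm:=(2\pi)^{-1}|X|\dd X\dd Y$. Let $\nu_\al$ be the sum over $k$ of the images of $\fm$ under \eqref{eq:landau}. Since $\sum(2k-1)^{-2}=\pi^2/8$,
\begin{equation}\label{eq:nu}
\int f\dd\nu_\al=\frac{\pi}{8c}\int_0^\infty\!\!\int_0^\infty f(e^{i\al/2}s+ie^{-i\al}t)\,s\dd s\dd t .
\end{equation}
This measure is carried by $\Sigma_\al:=\Sigma[\al/2,\pi/2-\al]$. Formula \eqref{eq:nu} also makes sense for $\al=\pi/3$. It then defines a measure $\nu:=\nu_{\pi/3}$ on the ray $\omega\R_+$, with
\begin{equation}\label{eq:nu.mass}
\nu(\{|\la|\le s\})=\frac{\pi s^3}{48c}.
\end{equation}

\section{The distribution of eigenvalues}\label{sec:weyl}

\subsection{Statement of the result}

Let $\mu_r:=r^{-3}\sum_j\delta_{\la_j/r}$.

\begin{theorem}\label{thm:weyl}
Let $c>0$. For every continuous $f$ on $Q$ with $|f(\la)|\ls(1+|\la|)^{-4}$,
\begin{equation}\label{eq:weak}
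\int f\dd\mu_r\to\int f\dd\nu,\qquad r\to+\infty .
\end{equation}
In particular \eqref{eq:weyl.intro} holds and, for each $\eps>0$, only $o(r^3)$ of the eigenvalues with $|\la_j|\le r$ satisfy $|\arg\la_j-\pi/6|>\eps$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:weyl}}

\subsubsection{Traces}

\begin{lemma}\label{lem:trace}
Let $\al\in[0,\pi/3)$. Then $\int_\Omega\|\sT\|_4^4\dd\fm<\infty$. If $\sw(T)$ is a product of at least four factors, each equal to $T$ or $T^*$, then
\[
r^{-3}\tr\sw(T_r)\to\int_\Omega\tr\sw(\sT)\dd\fm,\qquad r\to+\infty .
\]
\end{lemma}
\begin{proof}
Extend $T_r$ by zero to $L^2(\R^2)$. Let $\chi_{X,Y}$ be the indicator of the square of side $r^{-1/2}$ centred at $(rX,rY)$. Since $\int_{\R^2}\chi_{X,Y}\dd X\dd Y=r^{-3}$ pointwise,
\begin{equation}\label{eq:cells}
r^{-3}\tr\sw(T_r)=\int_{\R^2}\tr\big(\chi_{X,Y}\sw(T_r)\chi_{X,Y}\big)\dd X\dd Y .
\end{equation}

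The region $|X|+|Y|>\ell\ge2$ contributes $r^{-3}\tr(\vartheta\,\sw(T_r))$, where $0\le\vartheta\le1$ is supported in $|x|+|y|\ge r\ell/2$. By \eqref{eq:form} and \eqref{eq:coer}, $\|(|x|+y)^{1/2}T_r^\#\|^2\ls r$, so $\|\vartheta T_r^\#\|\ls\ell^{-1/2}$. H\"older's inequality and \eqref{eq:sing} bound this contribution by
\begin{equation}\label{eq:tail}
r^{-3}\|\vartheta T_r^\#\|_4\|T_r\|_4^3\le r^{-3}\|\vartheta T_r^\#\|^{1/8}\|T_r\|_{7/2}^{7/8}\|T_r\|_4^3\ls\ell^{-1/16}.
\end{equation}

Now let $|X|+|Y|\le\ell$. We conjugate by $e^{ir^2X^2y/2}$, move $(rX,rY)$ to the origin and magnify by $r^{1/2}$. Then $\chi_{X,Y}$ becomes the indicator $\chi$ of a fixed unit square $\square$, and $A_\al/r$ becomes the Dirichlet realisation in $\{y>-r^{3/2}Y\}$ of
\begin{equation}\label{eq:zoom}
e^{-i\al}D_x^2+e^{2i\al}\big(D_y-Xx-\tfrac12r^{-3/2}x^2\big)^2+ice^{-i\al}(Y+r^{-3/2}y).
\end{equation}
These expressions are strongly elliptic up to the factor $\bar\omega$, and their coefficients are bounded near $\square$, uniformly in $r,X,Y$. If $\square$ lies in the half-plane, elliptic regularity up to the flat boundary gives $\chi T_r^\#=JB_r$. Here $B_r:L^2\to W^{2,2}(\square)$ is uniformly bounded, and the embedding $J:W^{2,2}(\square)\to L^2(\square)$ is Hilbert--Schmidt. For an orthonormal basis $(e_j)$ of $L^2(\square)$, we therefore have
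\begin{equation}\label{eq:dom}
|\langle\sw(T_r)e_j,e_j\rangle|\ls\|J^*e_j\|^2,\qquad\sum_j\|J^*e_j\|^2<\infty .
\end{equation}
If $\square$ crosses the boundary, we cover its part in the half-plane by a unit square adjacent to the boundary, and obtain $\|\chi T_r^\#\|_2\ls1$ in the same way. So the integrand in \eqref{eq:cells} is bounded on $|X|+|Y|\le\ell$, uniformly in $r$.

For $Y<0$, the integrand vanishes when $r$ is large. For $Y>0$ and $X\neq0$, the operator \eqref{eq:zoom} and its adjoint converge to $\mathbf L$ and $\mathbf L^*$ on the core $C_c^\infty(\R^2)$. Hence $T_r^\#\to z(\mathbf L)^\#$ strongly. By \eqref{eq:dom} and \eqref{eq:dens}, the integrand tends to $(2\pi)^{-1}|X|\tr\sw(\sT)$.

Dominated convergence now applies on $|X|+|Y|\le\ell$. The choice $\sw(T)=(T^*T)^2$, together with \eqref{eq:sing}, shows that $\int_\Omega\|\sT\|_4^4\dd\fm<\infty$. For general $\sw$ we have $|\tr\sw(\sT)|\le\|\sT\|_4^4$, and we conclude by letting $\ell\to\infty$ and using \eqref{eq:tail}.
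\end{proof}

\subsubsection{Determinants}

Traces alone do not locate the eigenvalues: as we shall see, all the measures $\nu_\al$ have the same holomorphic moments. The following bound does distinguish between them. For $S\in\cS_1$ put
\[
\Delta(S):=|\det(I-S)|\,\|(I-S)^{-1}\|,
\]
with $\Delta(S):=0$ if $I-S$ is not invertible. In infinite dimensions, $\Delta(S)\ge|\det(I-S)|$.

\begin{proposition}\label{prop:det}
Let $\al\in[0,\pi/3)$ and let $q$ be a polynomial with a zero of order at least four at $0$. Then
\[
\limsup_{r\to+\infty}r^{-3}\log\Delta(q(T_r))\le\int\log|1-q\circ z|\dd\nu_\al .
\]
\end{proposition}
\begin{proof}
For $S\in\cS_1$ let $B(S):=(I-S)^*(I-S)-I$. For $0<\eps<1$ and $t\ge-1$ let $\varphi_\eps(t):=\frac12\log\max\{1+t,\eps^2\}$. As $\eps\downarrow0$, the quantity $\tr\varphi_\eps(B(S))$ decreases to $\log|\det(I-S)|$. If $\eps^{-1}<\|(I-S)^{-1}\|<\infty$, then $\|(I-S)^{-1}\|^{-2}$ is an eigenvalue of $I+B(S)$, and the truncation increases its contribution by $\log(\eps\|(I-S)^{-1}\|)$. In all cases,
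\begin{equation}\label{eq:trunc}
\log\Delta(S)\le\tr\varphi_\eps(B(S))-\log\eps .
\end{equation}

The operators $B(q(T_r))$ are uniformly bounded and have trace norm $\BigO(r^3)$. They are linear combinations of products as in Lemma~\ref{lem:trace}. Likewise, the $B(q(\sT))$ are uniformly bounded and their trace norms are $\fm$-integrable. We approximate the continuous function $\varphi_\eps(t)/t$ uniformly by polynomials and apply Lemma~\ref{lem:trace} to get
\[
r^{-3}\tr\varphi_\eps\big(B(q(T_r))\big)\to\int_\Omega\tr\varphi_\eps\big(B(q(\sT))\big)\dd\fm .
\]
As $\eps\downarrow0$, the right-hand side decreases to $\int_\Omega\log|\det(I-q(\sT))|\dd\fm$. By \eqref{eq:landau}, this equals $\int\log|1-q\circ z|\dd\nu_\al$. The claim follows from \eqref{eq:trunc}.
\end{proof}

We shall use the following polynomials. The sector $\Sigma_\al$ is the intersection of two closed half-planes, neither of which contains $-\omega$. The map $z$ sends each of them, with $\infty$ added, onto a closed disc. If $\la_0\in Q\setminus\Sigma_\al$, then $z(\la_0)$ lies outside one of these discs. Choose an affine function $l$ with $|l|<1$ on that disc and $|l(z(\la_0))|>1$. For large $n$, the polynomial $q(\zeta):=\zeta^4l(\zeta)^n$ satisfies
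\begin{equation}\label{eq:q}
|q\circ z|\le\tfrac12\ \text{ on }\Sigma_\al,\qquad|q\circ z|\ge2\ \text{ on a small disc $O$ centred at }\la_0 .
\end{equation}

\subsubsection{The theorem's proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
By Weyl's inequality and \eqref{eq:sing}, $\int|z|^{7/2}\dd\mu_r\ls1$. Hence every sequence $r\to+\infty$ has a subsequence along which \eqref{eq:weak} holds with some measure $\mu$ on $Q$ in place of $\nu$. We must show that $\mu=\nu$.

Let $\al\in[0,\pi/3)$, $\la_0\in Q\setminus\Sigma_\al$, and let $q$ satisfy \eqref{eq:q}. The functions
\[
\theta\mapsto r^{-3}\log|\det(I-e^{i\theta}q(T_r))|=\int\log|1-e^{i\theta}q\circ z|\dd\mu_r
\]
are bounded above uniformly in $r$. We apply Proposition~\ref{prop:det} to $e^{i\theta}q$ and average over $\theta\in[0,2\pi]$. The mean of $\log|1-e^{i\theta}\zeta|$ is $\log^+|\zeta|$, so Fatou's lemma gives
\[
\limsup_{r\to+\infty}\int\log^+|q\circ z|\dd\mu_r\le\int\log^+|q\circ z|\dd\nu_\al=0 .
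\]
Thus $\mu(O)=0$. It follows that $\mu$ is carried by $\bigcap_{\al<\pi/3}\Sigma_\al=\omega[0,\infty)$.

For $k\ge4$, Lidskii's theorem and Lemma~\ref{lem:trace} give $\int z^k\dd\mu_r=r^{-3}\tr T_r^k\to\int z^k\dd\nu_\al$. The left-hand side does not depend on $\al$. Letting $\al\to\pi/3$ in \eqref{eq:nu}, by dominated convergence, we find
\begin{equation}\label{eq:mom}
\int z^k\dd\mu=\int z^k\dd\nu_\al=\int z^k\dd\nu,\qquad k\ge4,\quad0\le\al<\pi/3 .
\end{equation}
Since $z$ maps $\omega[0,\infty)$ bijectively onto $(0,1]$, the Weierstrass theorem implies $\mu=\nu$. The remaining claims follow from \eqref{eq:nu.mass}.
\end{proof}

\section{The norm of the resolvent operator}\label{sec:res}

\subsection{Statement of the result}

Outside $Q$, the resolvent norm is at most the inverse distance to $Q$. For $\la\in Q$ we define
\begin{equation}\label{eq:psi}
\psi(\la):=\frac{(\Re\la)^3-\max\{\Re(\la^3),0\}}{6c}=\frac{\Re\la}{6c}\min\big\{(\Re\la)^2,3(\Im\la)^2\big\}.
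\end{equation}

\begin{theorem}\label{thm:res}
Let $c>0$. Then
\begin{equation}\label{eq:res}
r^{-3}\log\|(A-r\la)^{-1}\|\to\psi(\la),\qquad r\to+\infty,
\end{equation}
in Lebesgue measure on every bounded subset of $Q$. Moreover, \eqref{eq:res} holds at every $\la\neq0$ with $\pi/3<\arg\la<\pi/2$.
\end{theorem}

Since $\psi$ is homogeneous of degree three, the first statement is equivalent to \eqref{eq:res.intro}. An exceptional set cannot be avoided, because it must contain the large eigenvalues.

\subsection{Proof of Theorem~\ref{thm:res}}

We first show that the dilated resolvents have zero growth rate outside $\Sigma_\al$.

\begin{lemma}\label{lem:small}
Let $\al\in[0,\pi/3)$. Then $r^{-3}\log^+\|R_\al(r\la)\|\to0$ locally in measure in the interior of $Q\setminus\Sigma_\al$. If $\al=\pi/6$, the convergence holds at every $\la$ with $\pi/3<\arg\la<\pi/2$.
\end{lemma}
\begin{proof}
Take $q$ and $O$ as in \eqref{eq:q}, and put $q_\la:=q/q(z(\la))$ for $\la\in O$. The polynomial $1-q_\la(\zeta)$ is divisible by $z(\la)-\zeta$, and $z(\la)-T_r=\bar\omega z(\la)r^{-1}(A_\al-r\la)T_r$. Hence $\|R_\al(r\la)\|\ls\|(I-q_\la(T_r))^{-1}\|$.

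Let $k_\la:=\log|1-q_\la\circ z|$. Expanding the logarithm on $\Sigma_\al$ and using \eqref{eq:mom}, we get $\int k_\la\dd\nu_\al=\int k_\la\dd\nu$. So Proposition~\ref{prop:det} yields, for each $\la\in O$,
\[
r^{-3}\log^+\|R_\al(r\la)\|\le\int k_\la\dd\nu-\int k_\la\dd\mu_r+o(1).
\]
It remains to show that $\int k_\la\dd\mu_r\to\int k_\la\dd\nu$ in measure on $O$.

For $n\ge1$, the function $k_\la^n:=\max\{k_\la,-n\}$ equals $k_\la$ on the support of $\nu$. By \eqref{eq:weak}, $\int k^n_\la\dd\mu_r\to\int k_\la\dd\nu$. The difference $k^n_\la(\la')-k_\la(\la')$ vanishes for $\la'$ outside a fixed bounded set. Factorising the polynomial $q-q(z(\la'))$ shows that $\la\mapsto k_\la(\la')$ is bounded in $L^2(O)$, uniformly in $\la'\in Q$. Therefore the integral over $\la\in O$ of $\int(k_\la^n-k_\la)\dd\mu_r$ is $\BigO(1/n)$, uniformly in $r$. This proves the first claim.

If $\al=\pi/6$ and $\arg\la_0>\pi/3$, the disc used to construct $q$ contains $z(\Sigma[0,\pi/3])$. By \eqref{eq:sector}, $k_\la=k_\la^1$ on the support of every $\mu_r$, so the convergence holds at each point of $O$.
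\end{proof}

From now on we fix $\la=|\la|e^{i\phi}\ne0$ with $0<\phi<\pi/2$ and $\phi\ne\pi/6$. Then $\la\in\Sigma_\al$ if and only if
\[
\al\le\al_\la:=\min\{2\phi,\pi/2-\phi\},
\]
and $\al_\la<\pi/3$. For $0\le\al\le\al_\la$ we have $\la=e^{i\al/2}X_\al+ice^{-i\al}Y_\al$, where
\[
X_\al:=|\la|\frac{\cos(\phi+\al)}{\cos(3\al/2)},\qquad Y_\al:=|\la|\frac{\sin(\phi-\al/2)}{c\cos(3\al/2)} .
\]
We define the continuous function
\[
\gamma(\al):=\tfrac12X_\al^2Y_\al\quad(0\le\al\le\al_\la),\qquad\gamma(\al):=0\quad(\al_\la\le\al<\pi/3).
\]
On $[0,\al_\la]$, it is the derivative of $-|\la|^3\cos^3(\phi+\al)/(6c\cos^2(3\al/2))$. Hence
\begin{equation}\label{eq:int.gamma}
\int_0^{\al_\la}\gamma(\al)\dd\al=\psi(\la).
\end{equation}
Moreover, $\gamma$ is non-increasing. Indeed, for $\al<\al_\la$ put $a:=\tan(\phi+\al)>0$ and $b:=\cot(\phi-\al/2)>0$. Then
\[
2(\log\gamma)'=-4a-b+9\,\frac{ab-1}{a+b}=-\frac{(2a-b)^2+9}{a+b}<0 .
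\]

Let $\Gamma:=-r^{-3}G$. The \emph{distribution} of a vector $v\ne0$ is the spectral measure of $\Gamma$ in the state $v/\|v\|$. A family $v=v_r\neq0$, defined along a sequence $r\to+\infty$, is called an \emph{$\al$-pseudomode} if $\|(A_\al-r\la)^\#v\|=o(r)\|v\|$ for one of the two choices of $\#$.

\begin{lemma}\label{lem:loc}
Let $\al\in[0,\pi/3)$. The distributions of an $\al$-pseudomode $v$ are tight, and their weak limit points are carried by
\[
Z_\al:=\{0\}\cup\{\gamma(\al)(2k-1)^{-2}:k\in\N\}.
\]
If $\al<\al_\la$ and $|v|^2/\|v\|^2$ concentrates at $(X_\al,Y_\al)$ in the variables $(X,Y)=(x,y)/r$, then the distributions converge to $\delta_{\gamma(\al)}$.
\end{lemma}
\begin{proof}
Let $\|v\|=1$. By \eqref{eq:coer}, $\fh[v]\ls r$. By \eqref{eq:form}, the probability measures $|v|^2\dd x\dd y$ are tight in the variables $(X,Y)$.

Let $K$ be a compact set of points $(X,Y)$ with $X\neq0$, $Y>0$ and $\la\notin\sigma(L)$. By scaling, $(L-\la)^{-1}$ is uniformly bounded for $(X,Y)$ near $K$. Take a partition $\sum\chi_n^2=1$ by integer translates of a function in $C_c^\infty(\R^2)$, and suppose that the support of $\chi_n$ contains a point $(rX,rY)\in rK$. On this support, replace $x^2/2$ by its linearisation at $rX$, and $y$ by $rY$. This changes $A_\al$ by $\BigO(1)\Pi+\BigO(1)$, and the resulting operator is unitarily equivalent to $r\mathbf L$. For large $r$ we thus have
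\[
r\|\chi_nv\|\ls\|(A_\al-r\la)^\#\chi_nv\|+\|\Pi\chi_nv\|+\|\chi_nv\|.
\]
Commuting with $\chi_n$ and summing the squares, we get
\[
r\|\one_{rK}v\|\ls\|(A_\al-r\la)^\#v\|+\fh[v]^{1/2}+1=o(r).
\]
Let $M$ be the multiplication by $X^2Y/2$. By \eqref{eq:landau}, the limit points of the spectral measures of $M$ in the state $v$ are carried by $Z_\al$. Under the additional assumption, they equal $\delta_{\gamma(\al)}$.

It remains to compare $M$ and $\Gamma$. For $\chi=\chi(X,Y)\in C_c^\infty(\R^2)$ we have $\chi v\in\Dom(G)$, and \eqref{eq:G} gives $\|(\Gamma-M)\chi v\|\ls r^{-3/2}$. Replacing $\chi$ by $(M-\zeta)^{-1}\chi$, with $\zeta\notin\R$, we obtain
\[
\big\|\big((\Gamma-\zeta)^{-1}-(M-\zeta)^{-1}\big)\chi v\big\|\to0 .
\]
By tightness, the same holds without $\chi$. So the difference of the Stieltjes transforms of the two spectral measures tends to zero, and the measures have the same limit points.
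\end{proof}

In the next two steps, $r$ runs through a sequence tending to $+\infty$. We write $R_\al:=R_\al(r\la)$ and assume that, along this sequence,
\begin{equation}\label{eq:H}
r^{-3}\log^+\|R_\beta\|\to0\quad\text{for some }\beta\in(\al_\la,\pi/3).
\end{equation}

\subsubsection{The upper bound}

\begin{proposition}\label{prop:upper}
Assume \eqref{eq:H}. For $\al\in[0,\beta]$ and $s\in\R$,
\begin{equation}\label{eq:upper.s}
\limsup r^{-3}\log\|R_\al^*\one_{[s,\infty)}(\Gamma)\|\le\int_\al^\beta(\gamma(\al')-s)_+\dd\al' .
\end{equation}
Moreover, $\limsup r^{-3}\log\|R_0\|\le\psi(\la)$.
\end{proposition}
\begin{proof}
Denote the left-hand side of \eqref{eq:upper.s} by $\Lambda(\al)\in[-\infty,\infty]$. By \eqref{eq:H}, $\Lambda(\beta)\le0$. Suppose that $\Lambda(\al)>0$ and let $0<\tau\le\beta-\al$. Along a subsequence, there are unit vectors $f=\one_{[s,\infty)}(\Gamma)f$ such that $v:=R_\al^*f$ satisfies $r^{-3}\log\|v\|\to\Lambda(\al)$. Then $v$ is an $\al$-pseudomode. Since $e^{\tau G}=e^{-\tau r^3\Gamma}$ and $\max Z_\al=\gamma(\al)$, Lemma~\ref{lem:loc} gives
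\[
\|e^{\tau G}v\|\ge\exp\big(-r^3(\tau\gamma(\al)+o(1))\big)\|v\| .
\]
On the other hand, $e^{\tau G}v=R_{\al+\tau}^*e^{\tau G}f$ by \eqref{eq:inter}, and $\|e^{\tau G}f\|\le e^{-\tau sr^3}$. Hence $\Lambda(\al)\le\Lambda(\al+\tau)+\tau(\gamma(\al)-s)$. Whatever the sign of $\Lambda(\al)$, it follows that
\[
\Lambda(\al)_+\le\Lambda(\al+\tau)_++\tau(\gamma(\al)-s)_+ .
\]
Summing over a partition of $[\al,\beta]$ and refining it proves \eqref{eq:upper.s}.

For the last claim, we may assume $\|R_0\|\to\infty$. Choose unit vectors $g$ with $\|R_0g\|=\|R_0\|$. Then $R_0g$ is a $0$-pseudomode, and $Z_0\subset[0,\infty)$. By Lemma~\ref{lem:loc}, for every $\eps>0$,
\[
\|R_0\|(1-o(1))\le\|\one_{[-\eps,\infty)}(\Gamma)R_0\|=\|R_0^*\one_{[-\eps,\infty)}(\Gamma)\| .
\]
Apply \eqref{eq:upper.s} with $\al=0$ and $s=-\eps$, let $\eps\to0$, and use \eqref{eq:int.gamma}.
\end{proof}

\subsubsection{The lower bound}

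We need a pseudomode in the lowest Landau level with an exponentially small error. The rate of this error is irrelevant.

\begin{lemma}\label{lem:wkb}
Let $0\le\al<\al_\la$. There exist $\delta>0$ and, for large $r$, unit vectors $w\in C_c^\infty(\Omega)$ with $\|(A_\al-r\la)^*w\|\le e^{-\delta r^3}$ whose distributions converge to $\delta_{\gamma(\al)}$.
\end{lemma}
\begin{proof}
Put $h:=r^{-3}$, $\sx:=e^{-i\al/2}X$, $\sy:=e^{i\al}Y$ and $\partial_\pm:=\partial_\sx\pm i\partial_\sy$. On holomorphic functions of $(\sx,\sy)$, the operator $r^{-1}(A_\al-r\la)^*$ acts as
\begin{align*}
P&:=h^{-1}\big((hD_\sx)^2+(hD_\sy-\tfrac12\sx^2)^2\big)-ic\sy-\bar\la\\
&\phantom{:}=-h^{-1}(h\partial_--\tfrac12\sx^2)(h\partial_++\tfrac12\sx^2)+\sx-ic\sy-\bar\la .
\end{align*}
We use the coordinates
\[
\zeta:=\frac{\bar\la+c(\sx+i\sy)}{1+c},\qquad t:=\sx-\zeta=\frac{\sx-ic\sy-\bar\la}{1+c}.
\]
With $\kappa:=2c/(1+c)$, we have $\partial_+=\partial_t$ and $\partial_-=(1-\kappa)\partial_t+\kappa\partial_\zeta$. The point $(X_\al,Y_\al)$ corresponds to $t=0$, $\zeta=\zeta_0:=e^{-i\al/2}X_\al\ne0$. Let
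\[
\Phi:=\frac{\sx^3}6-\frac{\zeta^3}{3\kappa},\qquad\varrho:=t+2\zeta,\qquad\cL:=\varrho^{c}\partial_t\partial_-\varrho^{-1-c}.
\]
Since $\partial_+\Phi=\sx^2/2$ and $\partial_-\Phi=\sx^2/2-\zeta^2$, we find $e^{\Phi/h}Pe^{-\Phi/h}=t(\varrho\partial_t+1+c)-h\partial_t\partial_-$. Therefore
\begin{equation}\label{eq:conj}
P\big(e^{-\Phi/h}\varrho^{-1-c}b\big)=e^{-\Phi/h}\varrho^{-c}(t\partial_t-h\cL)b .
\end{equation}
In $X':=X-X_\al$ and $Y':=Y-Y_\al$, the Taylor expansion of $\Phi$ to second order is
\[
\Phi_0-\frac i2X_\al^2Y'+\frac{X_\al}{2(1+c)}\big(e^{-3i\al/2}X'^2-2icX'Y'+ce^{3i\al/2}Y'^2\big),
\]
with a constant $\Phi_0$. As $c>0$ and $\al<\pi/3$, for small real $X',Y'$ we have
\begin{equation}\label{eq:gauss}
\Re(\Phi-\Phi_0)\approx X'^2+Y'^2 .
\end{equation}

Next we solve $\partial_tb_0=0$ and $t\partial_tb_{n+1}=\cL b_n$, subject to the solvability condition $\cL b_n|_{t=0}=0$. Let $|\cdot|_d$ be the supremum norm on the polydisc $|t|<d$, $|\zeta-\zeta_0|<d$, where $d_0\le d\le2d_0:=|\zeta_0|/4$. Write $b_n=\xi_n(t,\zeta)+g_n(\zeta)$ with $\xi_n|_{t=0}=0$ and $\xi_0=0$. Given $\xi_n$, we replace the unknown $g_n$ by
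\[
k_n:=\partial_t(\varrho^{-1-c}b_n)|_{t=0}=(2\zeta)^{-1-c}\partial_t\xi_n|_{t=0}-(1+c)(2\zeta)^{-2-c}g_n .
\]
The solvability condition reads $\kappa k_n'+(1-\kappa)\partial_t^2(\varrho^{-1-c}b_n)|_{t=0}=0$. This is a linear equation
\[
k_n'=m_0k_n+m_1\partial_t\xi_n|_{t=0}+m_2\partial_t^2\xi_n|_{t=0},
\]
where the $m_j(\zeta)$ are bounded, holomorphic and independent of $n$. We solve it with $k_0(\zeta_0)=1$ and with $k_n(\zeta_0)=0$ for $n\ge1$. Then $b_0(\zeta_0)\ne0$. The $t$-derivatives are taken at the centre of the disc, so $|g_n|_d\ls|\xi_n|_d$ for $n\ge1$, uniformly in $n$ and $d$.

We then set $\xi_{n+1}:=\mathcal I\cL b_n$, where $\mathcal If(t):=\int_0^t(f(s)-f(0))s^{-1}\dd s$. Both $\mathcal I$ and $\mathcal I\partial_t$ are bounded in $|\cdot|_d$. This follows from Schwarz's lemma and the identity
\[
\mathcal I\partial_tf=\frac{\tilde f(t)}t+\int_0^t\frac{\tilde f(s)}{s^2}\dd s,\qquad\tilde f(t):=f(t)-f(0)-tf'(0).
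\]
Furthermore, $\cL=(\partial_t-c/\varrho)\cL_1$, where $\cL_1:=\varrho^c\partial_-\varrho^{-1-c}$ is of first order. Cauchy's estimate therefore gives $|b_{n+1}|_{d'}\ls(d-d')^{-1}|b_n|_d$ for $d'<d$. Taking $n$ equal steps from $2d_0$ to $d_0$, we get $|b_n|_{d_0}\le(Cn)^n$ for $n\geq1$.

Let $N:=\lfloor1/(eCh)\rfloor$ and $b:=\sum_{n\le N}h^nb_n$. On a smaller polydisc,
\[
b=b_0+\BigO(h),\qquad(t\partial_t-h\cL)b=-h^{N+1}\cL b_N=\BigO(e^{-N}).
\]
Multiply $e^{-(\Phi-\Phi_0)/h}\varrho^{-1-c}b$ by a fixed cut-off with small support which equals $1$ near $(X_\al,Y_\al)$. By \eqref{eq:gauss}, the product has norm $\approx h^{1/2}$ in $L^2(\dd X\dd Y)$ and concentrates at $(X_\al,Y_\al)$. By \eqref{eq:conj} and \eqref{eq:gauss}, its image under $P$ is $\BigO(e^{-2\delta/h})$ for some $\delta>0$. We normalise and apply Lemma~\ref{lem:loc}.
\end{proof}

\begin{proposition}\label{prop:lower}
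Assume \eqref{eq:H}. Then $\liminf r^{-3}\log\|R_0\|\ge\psi(\la)$.
\end{proposition}
\begin{proof}
Fix $\al_1\in(0,\al_\la)$ and put $\gamma_1:=\gamma(\al_1)>0$. Let $w$ be given by Lemma~\ref{lem:wkb} with $\al=\al_1$, and define
\[
f:=\one_{(-\infty,\gamma_1)}(\Gamma)(A_{\al_1}-r\la)^*w,\qquad v:=R_{\al_1}^*f .
\]
As $\gamma$ is non-increasing, the right-hand side of \eqref{eq:upper.s} vanishes for $\al=\al_1$ and $s=\gamma_1$. Hence $\|w-v\|\le e^{(o(1)-\delta)r^3}$. In particular, $\|v\|\to1$ and the distributions of $v$ converge to $\delta_{\gamma_1}$.

For $0\le\al\le\al_1$ let $f_\al:=e^{(\al_1-\al)r^3\Gamma}f$. By \eqref{eq:inter}, $v_\al:=R_\al^*f_\al=e^{(\al_1-\al)r^3\Gamma}v$. We have
\begin{equation}\label{eq:fv}
\|f_\al\|\le e^{((\al_1-\al)\gamma_1-\delta)r^3},\qquad\|v_\al\|\ge e^{((\al_1-\al)\gamma_1-o(1))r^3},
\end{equation}
so $v_\al$ is an $\al$-pseudomode.

Choose $\al_1>\al_2>\dots>\al_n=0$ such that $\gamma_k:=\gamma(\al_k)$ satisfies $\gamma_{k+1}<4\gamma_k$. We claim that the distributions of $v_{\al_k}$ converge to $\delta_{\gamma_k}$. This is true for $k=1$; assume it for some $k<n$. The vector $v_{\al_{k+1}}$ is obtained from $v_{\al_k}$ by applying a positive increasing function of $\Gamma$. This does not decrease the mass which the distribution gives to $[\gamma_k/2,\infty)$, so that mass still tends to $1$. Since $\gamma_{k+1}/9<\gamma_k/2$, the only point of $Z_{\al_{k+1}}$ in this half-line is $\gamma_{k+1}$. Lemma~\ref{lem:loc} now gives the claim for $k+1$.

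It follows that $\|v_{\al_{k+1}}\|\ge e^{((\al_k-\al_{k+1})\gamma_k-o(1))r^3}\|v_{\al_k}\|$. Using $\|R_0\|\ge\|v_0\|/\|f_0\|$ and \eqref{eq:fv}, we obtain
\[
\liminf r^{-3}\log\|R_0\|\ge\sum_{k<n}(\al_k-\al_{k+1})\gamma_k-\al_1\gamma_1 .
\]
Refine the partition, and then let $\al_1\to\al_\la$, so that $\gamma_1\to0$. By \eqref{eq:int.gamma}, the right-hand side tends to $\psi(\la)$.
\end{proof}

\subsubsection{The theorem's proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Take any sequence $r\to+\infty$. Apply Lemma~\ref{lem:small} with every rational $\al=\beta\in(0,\pi/3)$. A diagonal argument gives a subsequence along which \eqref{eq:H} holds for almost every $\la\in Q$. By Propositions~\ref{prop:upper} and~\ref{prop:lower}, \eqref{eq:res} holds almost everywhere along this subsequence. This proves convergence in measure on bounded sets.

If $\pi/3<\arg\la<\pi/2$, then $\al_\la<\pi/6$. By Lemma~\ref{lem:small}, \eqref{eq:H} holds with $\beta=\pi/6$ along every sequence, which gives the second statement.
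\end{proof}

\section{Completeness of the root vectors}\label{sec:compl}

\subsection{Statement of the result}

\begin{theorem}\label{thm:compl}
For every $c>0$, the linear span of the root vectors of $A$ is dense in $L^2(\Omega)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:compl}}

On a dense set of vectors, the resolvent is much smaller than its norm suggests.

\begin{proposition}\label{prop:virial}
Let $g$ have bounded spectral support with respect to $G$. There is $C>0$ such that
\[
\|(A-\la)^{-1}g\|\le e^{C|\la|^{3/2}}\big(1+\|R_{\pi/6}(\la)\|\big),\qquad\la\notin\sigma(A),\ |\la|\ge1 .
\]
\end{proposition}
\begin{proof}
By \eqref{eq:inter}, $u_\al:=R_\al(\la)e^{-\al G}g$ equals $e^{-\al G}u_0$ for all $\al\in(-\pi/6,\pi/3)$. Hence $u_\al\in\Dom(G)$ and
\[
\frac{\rm d}{{\rm d}\al}\|u_\al\|^2=-2\langle Gu_\al,u_\al\rangle .
\]
Let $\al\in[0,\pi/6]$ and $u=u_\al$. Since $x^2y\ge0$ in $\Omega$, \eqref{eq:G} gives the pointwise inequality
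\[
\Re(\bar u\,Gu)\le y|u||\Pi u|+\tfrac12|x||u||D_xu| .
\]
We integrate it and use Lemma~\ref{lem:sep}, \eqref{eq:coer} and $A_\al u=\la u+e^{-\al G}g$. With constants depending on $g$,
\[
\langle Gu,u\rangle\ls\big(\|A_\al u\|+\|u\|\big)^{3/2}\|u\|^{1/2}\ls|\la|^{3/2}(1+\|u\|^2).
\]
Thus $\frac{\rm d}{{\rm d}\al}\log(1+\|u_\al\|^2)\ge-C|\la|^{3/2}$. Integrating over $[0,\pi/6]$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compl}]
Let $\mathcal N$ be the orthogonal complement of the root vectors. It is invariant under $(A^*)^{-1}$, and the restriction $V$ of $(A^*)^{-1}$ to $\mathcal N$ is quasi-nilpotent \cite[Lem.~I.4.2]{GK}. Let $f\in\mathcal N$ and let $g$ be as in Proposition~\ref{prop:virial}. Then
\[
F(\la):=\langle(A-\la)^{-1}g,f\rangle=\langle g,V(I-\bar\la V)^{-1}f\rangle
\]
extends to an entire function. We reduce its growth in three steps.

First, \eqref{eq:sing} gives $s_j(V^4)\ls j^{-4/3}$. As $\det(I-\bar\la^4V^4)=1$, the Carleman-type estimate \cite[Thm.~V.5.1]{GK} reads
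\[
\|(I-\bar\la^4V^4)^{-1}\|\le\prod_j\big(1+|\la|^4s_j(V^4)\big).
\]
Hence $\log^+|F(\la)|\ls1+|\la|^3$.

Second, consider the shifted sector $\Sigma':=\Sigma[0,\pi/3]-\omega$. A point $\la$ outside its interior satisfies $\Im\la\le-1/2$ or $\Im(e^{-i\pi/3}\la)\ge1/2$. By the location of the numerical ranges, $\|R_0(\la)\|\le2$ in the first case and $\|R_{\pi/6}(\la)\|\le2$ in the second. Proposition~\ref{prop:virial} gives
\begin{equation}\label{eq:32}
\log^+|F(\la)|\ls1+|\la|^{3/2}
\end{equation}
outside the interior of $\Sigma'$.

The opening $\pi/3$ of $\Sigma'$ is exactly critical for functions of order three, so we need one more ray. Let $O$ be a small disc centred at $e^{i\pi/24}$, which lies outside $\Sigma_{\pi/6}=\Sigma[\pi/12,\pi/3]$. The subharmonic functions $\la\mapsto r^{-3}\log^+|F(r\la)|$ are uniformly bounded on $O$. They tend to zero in measure there, by Proposition~\ref{prop:virial} and Lemma~\ref{lem:small}. By the sub-mean value inequality, they tend to zero at the centre. So the indicator of $F$ with respect to the order three is non-positive at $\pi/24$ and outside $[0,\pi/3]$. By trigonometric convexity it is non-positive everywhere, and hence $\log^+|F(\la)|=o(|\la|^3)$; see \cite[Lect.~8]{Le}.

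Third, for large $C'$ the function $F(\omega(\zeta-1))\exp(-C'\zeta^{3/2})$ is bounded on the boundary of the sector $|\arg\zeta|\le\pi/6$, by \eqref{eq:32}. Inside, it is bounded by $\exp(o(|\zeta|^3))$. The Phragm\'en--Lindel\"of theorem \cite[Lect.~6]{Le} shows that it is bounded, so \eqref{eq:32} holds in all of $\C$.

Thus $F$ has order less than two. It is bounded outside the interior of the quadrant $Q-1-i$, hence everywhere, again by Phragm\'en--Lindel\"of. Since $F(\la)\to0$ as $\la\to-\infty$, we get $F\equiv0$. In particular $\langle g,(A^*)^{-1}f\rangle=0$ for a dense set of $g$, and so $f=0$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{The level curves of the resolvent}

Put $r=(\log\eps^{-1})^{1/3}$ in Theorem~\ref{thm:res}. As $\eps\to0$, the pseudospectrum $\{\|(A-\la)^{-1}\|>\eps^{-1}\}$, scaled by $1/r$, converges locally in measure to
\[
\big\{\la\in Q:(\Re\la)^3>6c,\ \Re\la\,(\Im\la)^2>2c\big\}.
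\]
The boundary of this set consists of a vertical half-line, as for the operators in \cite{AS}, and a branch of a cubic curve. They meet on the ray $\arg\la=\pi/6$. The order of growth, three, is the one allowed by Carleman-type estimates for singular values of size $j^{-1/3}$, in agreement with the one-dimensional observations in \cite{AS}.

\subsection{Negative \texorpdfstring{$c$}{c} and open questions}

Replacing $c$ by $-c$ replaces $A$ by $A^*$. Theorems~\ref{thm:weyl} and~\ref{thm:res} therefore hold for $c<0$ as well, with $|c|$ in place of $c$ and after reflection in the real axis. This is not so for our proof of Theorem~\ref{thm:compl}. For $c<0$ one has to dilate in the opposite direction, and the term $x^2y$ in Proposition~\ref{prop:virial} then has the unfavourable sign. We do not know whether the root vectors of $A^*$ are complete. Nor do we know whether $\arg\la_j\to\pi/6$ along the full sequence.

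\providecommand{\bysame}{\leavevmode\hbox to3em{\hrulefill}}
\end{document}
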